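# A one-page proof of the query-complexity bound for Poll

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Parasnis and Amin bound the mean-square error of their polling algorithm by $\tilde O(\sigma^2\|p_*\|^2/t)$, where $\sigma^2$ is explicit in the heterogeneity of the network and of the agents' preferences. We give a short, self-contained proof. One telescoping identity and Chebyshev's inequality replace their variance decomposition and correlation estimates, and matrix-valued centralities are not needed. The bound also improves: the network condition number drops out. The printed statement needs a few corrections, which we identify and justify by counterexamples.

## 1. Setting

We use the model of [1]. The symbol $\|\cdot\|$ denotes the Euclidean norm or its operator norm.

There are $n$ agents, with nonnegative adjacency matrix $G$, degrees $d_a=\sum_bG_{ab}$, and $D=\operatorname{diag}(d_a)$. If the network is random, we condition on it. As in [1, §5], the spillover strength satisfies $0<\delta<1/\sqrt2$.

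Agent $a$ has a symmetric $m\times m$ *technology* $W_a$ with $0\prec\underline\lambda I\preceq W_a\preceq\bar\lambda I$. Its *preference* is $B_a=W_a^{-1}$. Put $\kappa_W=\bar\lambda/\underline\lambda$. The welfare kernel of [1], written blockwise, is
$$
\Phi=\frac1n\sum_iU_iW_iU_i\succeq0,\qquad U_i=\sum_b\big[(I-\delta G)^{-1}\big]_{ib}B_b .
$$

The planner has a parameter $\nu>0$, a matrix $\Psi\succ0$ with condition number $\kappa_\Psi$, and an initial price $p_0\ne0$. The target price solves
$$
p_*=p_0+Tp_*,\qquad T=\nu\Psi^{-1}\Phi .
$$
Only $\nu\Psi^{-1}$ matters, so we scale $\nu$ and $\Psi$ together to make $\lambda_{\max}(\Psi)=1$.

The assumptions are those of [1].

- **(A1)** $\delta\|DG\|<1$.
- **(A2)** $\nu\Phi\preceq(1-1/\kappa_\nu)\Psi$ for some finite $\kappa_\nu\ge1$.
- **(A3)** Given $G$, the preferences $B_a$ all have the same law. They may be arbitrarily correlated.

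With $c=(I-\delta G)^{-1}\mathbf 1$ and $\check c=(I-\delta DG)^{-1}\mathbf 1$, the preference and network heterogeneities are
$$
\sigma_{\mathcal A}^2=\mathbb E\|B_a-\mathbb EB_a\|_F^2,\qquad
\sigma_{\mathcal X}^2=\frac1n\sum_i\frac{\check c_i^{\,2}}{(1-\delta)^2}-\Big(\frac1n\sum_ic_i^2\Big)^2 .
$$

**The algorithm Poll.** A walk starts with weight $1/(1-\delta)$. At agent $a$ it stops with probability $1-\delta$. Otherwise it multiplies its weight by $d_a$ and moves to $b$ with probability $G_{ab}/d_a$. An attempted move from an agent of degree $0$ ends the walk with weight $0$.

A poll picks a uniform agent $i$ and runs two independent walks from $i$. Let $j,k$ be their endpoints and $X$ the product of their final weights. The poll returns
$$
\hat\Phi=X\,B_jW_iB_k .
$$
Using a fresh poll in each round, the planner updates
$$
p_{s+1}=(1-\alpha)p_s+\alpha\big(p_0+\nu\Psi^{-1}\hat\Phi_sp_s\big).
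$$
This is the update of [1], written in $p$ instead of $q=\Psi^{1/2}p$.

## 2. Previous work and our result

### What was known

The main theorem of Zhang, Parasnis and Amin [1, Theorem 1] states the following. Under (A1)–(A3), with $\alpha=\kappa_\nu\ln t/t$ and $t/\ln t\ge\max\{2,4\sigma^2\}$,
$$
\mathbb E\|p_t-p_*\|^2\le\tilde O\big(t^{-1}\|p_*\|^2\sigma^2\big),
$$
where
$$
\sigma^2=O\Big(\nu^2\kappa_\nu^2\kappa_\Psi^2\kappa_W^2\big(\sigma_{\mathcal A}^2\sigma_{\mathcal X}^2+\max\{\kappa_\delta^2\sigma_{\mathcal A}^2,\ \bar\lambda^{-2}\sigma_{\mathcal X}^2\}\big)\Big)\tag{1}
$$
and $\kappa_\delta=(1-\delta\|G\|)^{-1}\ge1$.

Theirs is the only proof I know. It derives unbiasedness from a decomposition of $\Phi$ into matrix-valued centralities. It then uses four lemmas: an error recursion, a variance decomposition, a conditional-correlation estimate, and a computation of walk moments.

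General stochastic-approximation bounds [4, 5, 6] take the noise level as an input, so they do not supply (1). The walk estimator is the von Neumann–Ulam estimator [2], whose moments are classically computed by summing over paths; see [3].

### The theorem

Define the increasing affine function
$$
S(x)=2000\,\nu^2\kappa_\nu^2\kappa_\Psi^2\kappa_W^2\big(x\,\sigma_{\mathcal X}^2+x+\bar\lambda^{-2}\sigma_{\mathcal X}^2\big).
$$
Thus $S(\sigma_{\mathcal A}^2)$ satisfies (1), even with $\kappa_\delta$ replaced by $1$.

The expectation in [1] can be read in three ways, because the technologies are random and $p_*$ depends on them. We cover all three.

**Theorem.** *Assume (A1) and (A2). Let $t\ge2$ and $\alpha=\kappa_\nu\ln t/t\le1$, and put $\mathcal E_t=\|p_t-p_*\|^2/\|p_*\|^2$. Then*
$$
\mathbb E\,\mathcal E_t\le\frac{\kappa_\Psi+2\sigma^2\ln t}{t}\tag{2}
$$
*in each of the following cases.*

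**(a)** *The technologies are fixed, $\sigma^2=S(\rho)$, and $t/\ln t\ge4\sigma^2$. Here $\rho=\sum_a\pi_a\|B_a-M\|^2$, the matrix $M$ is arbitrary, and $\pi$ is a probability vector depending only on $G$ and $\delta$.*

**(b)** *The technologies satisfy (A3) and are redrawn independently in each round, with $\Phi$ replaced by its mean. Here $\sigma^2=S(\sigma_{\mathcal A}^2)$ and $t/\ln t\ge4\sigma^2$.*

**(c)** *The technologies satisfy (A3) and are drawn once. Here $\sigma^2=S(\sigma_{\mathcal A}^2)$ and $t/\ln t\ge4S(\underline\lambda^{-2})$. Without this last condition we still have*
$$
\mathbb E\min\{1,\mathcal E_t\}\le(\kappa_\Psi+4\sigma^2\ln t)/t .
$$

In (a), the constants $\underline\lambda,\bar\lambda,\kappa_\nu$ may be the exact values for the given population. In (b) and (c), they are deterministic bounds valid almost surely.

For $\sigma>0$ and large $t$, the right side of (2) is at most $3\sigma^2\ln t/t$. This is the rate claimed in [1].

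### What is new

The main contribution is the simpler proof.

- We compare a poll directly with the constant matrix $(\mathbb EX)M$, using one pointwise identity. This replaces both the variance decomposition and the correlation estimate. Assumption (A3) enters only at the end, by linearity of expectation.
- Chebyshev's inequality, applied to the event that neither walk moves, gives $\mathbb EX=O(1+\sigma_{\mathcal X})$. This removes $\kappa_\delta$. The spectral bound $\mathbb EX\le\kappa_\delta^2$ would give only $\kappa_\delta^4$ in (1).
- One scalar path sum gives both unbiasedness and the variance of $X$, so the centrality decomposition is unnecessary.

The use of a reference matrix $M$ and the cancellation $B_iW_i=I$ come from [1]. Step 3 below is the standard recursion, as in [1, 4].

### Corrections to the printed statement

Two conventions follow the proof in [1] rather than its statement.

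1. The definition of $\check c$ in [1] prints $D^{1/2}GD^{1/2}$, but its proof computes with $DG$. The two agree on regular graphs. With the printed matrix the theorem is false (Example 1).
2. Replacing $(\nu,\Psi)$ by $(\varepsilon\nu,\varepsilon\Psi)$ leaves the algorithm unchanged but multiplies (1) by $\varepsilon^2$, so a normalization is needed. The proof in [1] uses $1/\lambda_{\min}(\Psi)\le\kappa_\Psi$, and our normalization is the case of equality.

Two further differences do not affect the rate as $t\to\infty$.

3. We display the initial-error term $\kappa_\Psi/t$, which [1] absorbs into $\tilde O$, and we require $\alpha\le1$. Neither can be omitted (Example 2).
4. The proof in [1] averages over technologies afresh in each round. That is case (b), where we obtain the printed threshold on $t$. In case (c) the printed threshold does not control the untruncated mean square (Example 3).

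## 3. Proof

### Step 1. One path sum

Consider a walk from $i$ with final weight $Y$ and endpoint $j$. A move $a\to b$ has probability $\delta G_{ab}/d_a$ and multiplies $Y^r$ by $d_a^r$. Summing over paths gives
$$
\mathbb E\big[Y^r\mathbf 1_{j=b}\mid i\big]=(1-\delta)^{1-r}\sum_{\ell\ge0}\big[(\delta D^{r-1}G)^\ell\big]_{ib}\qquad(r=1,2).
$$
By (A1) this is finite for $r=2$, and hence also for $r=1$. Therefore
$$
\mathbb E[YB_j\mid i]=U_i,\qquad \mathbb E[Y\mid i]=c_i,\qquad \mathbb E[Y^2\mid i]=\frac{\check c_i}{1-\delta}.
$$
The two walks are independent given $i$, so $\mathbb E\hat\Phi=\Phi$ and $\operatorname{Var}X=\sigma_{\mathcal X}^2$.

### Step 2. One identity

Fix the technologies. Put $\bar X=\mathbb EX$ and $\xi_a=\|B_a-M\|$. Since $B_iW_i=I$,
$$
\hat\Phi-\bar XM=X(B_j-B_i)W_iB_k+(X-\bar X)B_k+\bar X(B_k-M).
$$
We have $\|W_iB_k\|\le\kappa_W$, $\|B_k\|\le\kappa_W/\bar\lambda$ and $\kappa_W\ge1$. Hence
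$$
\|\hat\Phi-\bar XM\|\le\kappa_W\big(X\xi_j+X\xi_i+|X-\bar X|/\bar\lambda+\bar X\xi_k\big).
$$
Square and average over the poll:
$$
\mathbb E\|\hat\Phi-\bar XM\|^2\le4\kappa_W^2\Big(\sum_aw_a\xi_a^2+\bar\lambda^{-2}\sigma_{\mathcal X}^2\Big),
$$
where the weights $w_a=\mathbb E[X^2\mathbf 1_{j=a}+X^2\mathbf 1_{i=a}+\bar X^2\mathbf 1_{k=a}]$ depend only on $G$ and $\delta$.

With probability $(1-\delta)^2>1/12$ both walks stop at once, and then $X=(1-\delta)^{-2}<12$. Chebyshev's inequality gives $\mathbb P(X<\bar X-4\sigma_{\mathcal X})\le1/16$, so $\bar X\le12+4\sigma_{\mathcal X}$. Consequently
$$
\sum_aw_a=3\bar X^2+2\sigma_{\mathcal X}^2\le500(1+\sigma_{\mathcal X}^2).
$$
Taking $\pi_a=w_a/\sum_bw_b$, we obtain
$$
\nu^2\kappa_\nu^2\kappa_\Psi^2\;\mathbb E\|\hat\Phi-\bar XM\|^2\le S(\rho).\tag{3}
$$

### Step 3. The recursion

Put $h=\ln t/t\le1/2$ and $e_s=p_s-p_*$. Use the inner-product norm $|x|^2=\kappa_\Psi\,x^\top\Psi x$. It satisfies
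$$
\|x\|^2\le|x|^2\le\kappa_\Psi\|x\|^2,\qquad|\Psi^{-1}x|\le\kappa_\Psi\|x\|.
$$
The map $T$ is self-adjoint for this inner product, and by (A2) its spectrum lies in $[0,1-1/\kappa_\nu]$.

Given $p_s$, the vector $e_{s+1}$ has mean $(1-\alpha)e_s+\alpha Te_s$. Since $\alpha\le1$, this mean has norm at most $(1-h)|e_s|$. Moreover, $e_{s+1}$ differs by a constant from $\alpha\nu\Psi^{-1}(\hat\Phi_s-\bar XM)p_s$. By (3), its variance is therefore at most $h^2\sigma^2\|p_s\|^2$. Using $4h\sigma^2\le1$,
$$
\begin{aligned}
\mathbb E\big[|e_{s+1}|^2\mid p_s\big]
&\le(1-h)^2|e_s|^2+2h^2\sigma^2\big(|e_s|^2+\|p_*\|^2\big)\\
&\le(1-h)|e_s|^2+2h^2\sigma^2\|p_*\|^2 .
\end{aligned}
$$
Iterating gives
$$
\mathbb E\|e_t\|^2\le(1-h)^t|e_0|^2+2h\sigma^2\|p_*\|^2 .
$$
Finally, $(1-h)^t\le1/t$ and $|e_0|^2=|Tp_*|^2\le\kappa_\Psi\|p_*\|^2$. This proves (a). Starting from $0$ gives the same bound, and any other starting point changes only $|e_0|$.

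### Step 4. Averaging

Under (A3), take $M=\mathbb EB_a$. Since $\pi$ does not depend on the technologies, $\mathbb E\rho\le\sigma_{\mathcal A}^2$, and so $\mathbb ES(\rho)\le S(\sigma_{\mathcal A}^2)$.

For (b), average (3) over the technologies before Step 3.

For (c), average after Step 3. Part (a) applies to every realization, because $B_a$ and $M$ both lie between $0$ and $\underline\lambda^{-1}I$, which gives $\rho\le\underline\lambda^{-2}$. For the truncated bound, use (a) when $4hS(\rho)\le1$, and use $\min\{1,\mathcal E_t\}\le4hS(\rho)$ otherwise. ∎

## 4. Why the corrections are needed

These examples are not used in the proof. In all of them $\Psi=I$.

**Example 1: the matrix defining $\check c$.** Take the undirected star with $N$ leaves and $\delta=\tfrac12N^{-3/2}$. Let $m=1$, $W_a=1$, $p_0=1$ and $\nu=1/2$. Then
$$
\|G\|=\sqrt N,\qquad\|D^{1/2}GD^{1/2}\|=N,\qquad\|DG\|=N^{3/2}.
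$$
So (A1) holds, and $1\le\Phi=\bar X\le(1-\delta\sqrt N)^{-2}\to1$. Hence $2\le\kappa_\nu=p_*\to2$. The printed version of $\sigma_{\mathcal X}^2$ is at most $(1-\delta)^{-2}(1-\delta N)^{-2}-1\to0$, so the printed $\sigma^2$ tends to $0$.

With $DG$, however, the hub has $\check c_i\ge\delta N^2=\sqrt N/2$, and each leaf has $\check c_i\ge1$. Step 1 then gives $\operatorname{Var}X\ge1/5$ for large $N$. For $\alpha\le1$ we have $p_s\ge1$, and also $\alpha\nu\ge h$. Thus
$$
\operatorname{Var}p_{s+1}\ge(1-h)^2\operatorname{Var}p_s+h^2/5 .
$$
It follows that $\operatorname{Var}p_t\ge(1-t^{-2})\ln t/(10t)$ for all large $N$. Fixing a large $t$ and letting $N\to\infty$ contradicts the printed bound.

The next two examples use a single undirected edge with $\delta=1/2$. Then $X\equiv4$, and $\sigma_{\mathcal X}=0$ under either definition.

**Example 2: the initial error and the step size.** Let $m=2$ and $p_0=(0,1)$. Choose equal deterministic technologies with $T=\operatorname{diag}(1-1/\kappa_\nu,\ 1/2)$, where $\kappa_\nu\ge2$. Then $\sigma=0$, but
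$$
\|p_t-p_*\|=|1-\alpha/2|^t .
$$
This is positive for $\alpha\le1$, so an initial-error term is needed. For fixed $t$ it is unbounded as $\kappa_\nu\to\infty$, so a bound on $\alpha$ is needed.

**Example 3: technologies drawn once.** Let $m=1$, $p_0=1$ and $\kappa=t/\ln t$. Let $(W_1,W_2)$ be $(1,2)$ or $(2,1)$, each with probability $\kappa^{-2}/2$, and $(2,2)$ otherwise. Then $\Phi=19/6$ on the rare event $W_1\ne W_2$, and $\Phi=2$ off it.

Put $\nu=\frac6{19}(1-1/\kappa)$, so that $\kappa_\nu=\kappa$ and $\alpha=1$. Since $\sigma_{\mathcal A}^2\le\kappa^{-2}$, formula (1) gives $\sigma^2=O(1)$. The printed threshold therefore holds for large $t$.

On the rare event, $p_*=\kappa$ and $p_{s+1}\ge\nu\hat\Phi_sp_s$. There $\hat\Phi$ has a nonconstant law that does not depend on $t$, so
$$
\nu^2\,\mathbb E\hat\Phi^2\longrightarrow\mathbb E\hat\Phi^2/\Phi^2>1 .
$$
The conditional mean of $p_t^2$ thus grows exponentially in $t$. The event has probability at least $t^{-2}$ for $t\ge3$, so $\mathbb E\,\mathcal E_t\to\infty$.
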